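% Claude. Autonomous unpublished manuscript
\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcomm{}
\end{document}
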